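\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{Universal quantum computer from a Heisenberg antiferromagnet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that isotropic antiferromagnetic Heisenberg exchange, without fields or higher powers of the spin operators, suffices to obtain a universal resource for measurement-based quantum computation as a unique gapped ground state. We give an explicit planar nearest-neighbor model with spins at most $\frac32$, find its ground state in closed form, and prove both the gap and the universality analytically. We then obtain the same properties in a periodic finite-range model of spin-$\frac12$ particles alone. In both models, single-spin measurements produce an exact cluster state with constant spatial overhead.
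\end{abstract}

\maketitle

\section{Introduction}

A one-way quantum computer runs on single-particle measurements once a cluster state has been supplied \cite{OneWay}. If a magnet had an equally useful ground state, separated from its excitations by a gap, the entanglement could be supplied by cooling. The basic interaction of a magnetic insulator is the Heisenberg exchange,
\begin{equation}
H=\sum_{i<j}J_{ij}\,\bS_i\cdot\bS_j ,\qquad J_{ij}\ge0 ,
\label{Heis}
\end{equation}
so it is natural to ask whether this interaction is enough.

There are known obstacles. Cluster states are not unique ground states of two-body qubit Hamiltonians \cite{Nest}, and frustration-free two-body qubit Hamiltonians have no universal unique ground state \cite{NoGo}. Exact constructions have therefore used larger spins and special interactions. After the spin-$\frac52$ model of Ref.~\cite{Chen}, Cai, Miyake, D\"ur and Briegel \cite{Cai} reached spin $\frac32$ by combining Affleck-Kennedy-Lieb-Tasaki (AKLT) projectors \cite{AKLT} with couplings to pseudo-spins. The solvable models of Li \emph{et al.}\ \cite{Li} also use pseudo-spins, which are not the physical spin operators. The honeycomb AKLT state and some of its decorated relatives were found to be universal, with a numerical percolation step \cite{WAR,WHR}, and gaps have since been established \cite{ALLNY,Gap}. These AKLT models are isotropic, but need tuned terms $(\bS_i\cdot\bS_j)^2$ and $(\bS_i\cdot\bS_j)^3$. For qubits, perturbative constructions \cite{BR,Nest}, including simulations by Heisenberg exchange \cite{CMP}, approximate an encoded cluster state with a residual error.

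In this paper we construct two models of the form (\ref{Heis}) on tori of $L\times L$ unit cells. Each has a unique ground state and a gap bounded below independently of $L$. Each ground state is universal in the following sense. For some $c>0$ and all large $L$, adaptive single-spin measurements with polynomial-time classical processing give, with probability at least $1-e^{-cL}$, an \emph{exact} $\lfloor cL\rfloor\times\lfloor cL\rfloor$ cluster state up to known single-qubit unitaries. Failure is heralded. As in Refs.~\cite{Cai,WAR}, the measurements include filter operations on one spin.

The first model is explicit and planar, with nearest-neighbor couplings between spins $\frac12$, $1$ and $\frac32$. It keeps the maximal spin of Ref.~\cite{Cai} and removes all interactions other than exchange. The second has periodic finite-range couplings and contains only spins $\frac12$, the smallest possible value. To our knowledge these are the first Heisenberg antiferromagnets shown to be exact universal resources. The no-go result of Ref.~\cite{NoGo} does not apply because their two-body terms are frustrated.

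\section{Heisenberg diamond}

We first introduce the building block and show that it has a factorized positive form. It consists of two spins $\bS_v,\bS_w$ of magnitudes $S_v,S_w$, and a \emph{dimer} of two spins $\frac12$, denoted $\bs_1,\bs_2$. For $p>q>0$ let
\begin{align}
h={}&p\,(\bS_v\cdot\bs_1+\bS_w\cdot\bs_2)+q\,(\bS_v\cdot\bs_2+\bS_w\cdot\bs_1)\nonumber\\
&+\frac{S_v+S_w+2}{p+q}\Big[2pq\,\bs_1\cdot\bs_2+\frac{p^2+pq+q^2}{2}\Big].
\label{diamond}
\end{align}
Up to a constant, this is a Heisenberg antiferromagnet on a square with one diagonal. Chains of such diamonds are known to have exact cluster ground states when undistorted and Haldane phases when distorted \cite{Diamond}. A bilinear mixed-spin ladder with matrix product ground states appears in Ref.~\cite{KM}. What we use is the particular strength of the diagonal in Eq.~(\ref{diamond}).

Let $P=2\bs_1\cdot\bs_2+\frac12$ be the swap of the dimer, and put
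\begin{gather}
\Lambda=p+qP,\qquad M_v=2\bS_v\cdot\bs_1+S_v+1,\nonumber\\
M_w=2\bS_w\cdot\bs_2+S_w+1 .
\end{gather}
The operator $\Lambda$ is invertible, with $\Lambda^{-1}\propto p-qP$. The operator $M_v$ is $2S_v+1$ times the projector onto total spin $S_v+\frac12$, and similarly for $M_w$. Since $\bs_1+\bs_2$ annihilates the singlet, we have $\bs_1P+P\bs_1=(\bs_1+\bs_2)P=\bs_1+\bs_2$. Therefore
\begin{align}
\Lambda\bs_1\Lambda&=(p+q)(p\,\bs_1+q\,\bs_2),\nonumber\\
\Lambda^2&=p^2+pq+q^2+4pq\,\bs_1\cdot\bs_2 ,
\end{align}
and the first relation also holds with $1\leftrightarrow2$. It follows that
\begin{equation}
h=\frac{\Lambda\,(M_v+M_w)\,\Lambda}{2(p+q)}\ \ge 0 .
\label{factor}
\end{equation}
Conjugation by invertible operators is a standard way to deform frustration-free models \cite{Witten}. The point of Eq.~(\ref{factor}) is that this conjugation couples two independent systems while keeping the Hamiltonian bilinear.

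\section{2D gapped Hamiltonian by joining diamonds}

Take a honeycomb lattice on an $L\times L$ torus, $L\ge3$. Put a spin $\frac32$, called a \emph{hub}, on each vertex. Subdivide each edge by $n\ge2$ spins $1$, so that it becomes a \emph{chain} of $n+1$ \emph{links}. We call the hubs and the spins $1$ \emph{nodes}; a node $v$ lies on $2S_v$ links. Give each link $e$ its own dimer and a term $h_e$ as in Eq.~(\ref{diamond}), and set
\begin{equation}
H=\sum_e h_e .
\label{H2d}
\end{equation}
We show that for all $p>q>0$ this Hamiltonian has a unique ground state and a gap independent of $L$.

Assign each dimer spin to the node to which it is coupled with strength $p$. A node and its $2S_v$ assigned spins form a \emph{star}, the unit used in Ref.~\cite{Li}. By Eq.~(\ref{factor}), $H\ket\Psi=0$ if and only if every $M_{e,v}$ annihilates $(\bigotimes_e\Lambda_e)\ket\Psi$. On one star,
\begin{equation}
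\sum_{e\ni v}M_{e,v}=2\bS_v\cdot\mathbf L_v+2S_v(S_v+1),
\end{equation}
where $\mathbf L_v$ is the sum of the assigned spins. If $\mathbf L_v$ has magnitude $l\le S_v$, the minimum of $2\bS_v\cdot\mathbf L_v$ is $-2l(S_v+1)$. The kernel is thus spanned by the one singlet $\ket{\phi_v}$ with $l=S_v$. The unique ground state is
\begin{equation}
\ket\Psi\propto\bigotimes_e(p-qP_e)\ \bigotimes_v\ket{\phi_v}.
\label{GS}
\end{equation}

For the gap we use the Y-shaped regions of Abdul-Rahman \emph{et al.}\ \cite{ALLNY}, with a different estimate of their overlap. For a hub $v$, let $H_v$ be the sum of $h_e$ over the first $n$ links of each of its three chains. Let $\Pi_v$ project onto $\ker H_v$, and let $\gamma>0$ be the least nonzero eigenvalue of $H_v$. This is a fixed finite matrix, so $\gamma$ depends only on $n,p,q$. Every link occurs in one or two of the $H_v$, so
\begin{equation}
H\ge\frac\gamma2\,\tilde H,\qquad \tilde H=\sum_{\text{hubs }v}(1-\Pi_v),
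\end{equation}
and $\ker\tilde H=\ker H$.

Non-adjacent hubs have $H_v$ with disjoint supports. For adjacent hubs $v,w$, the supports share the $n$ spins $1$ and the $n-1$ inner dimers of one chain. Call the remaining parts of the supports $A$ and $B$. By Eq.~(\ref{factor}), the kernel of the $n-1$ inner terms is the range of
\begin{equation}
\Gamma=\Big[\bigotimes_{e\ \mathrm{inner}}(p-qP_e)\Big]\Gamma_0 .
\end{equation}
Here $\Gamma_0$ is a product isometry on $\mathbb C^2\otimes\mathbb C^2$. It maps each factor to the doublet formed by an end spin $1$ and its assigned inner dimer spin, and puts the $n-2$ stars between them in their singlets.

In terms of Pauli matrices,
\begin{equation}
(p-qP)^2\propto1-t\,\bm\sigma_1\cdot\bm\sigma_2,\quad t=\frac{pq}{p^2-pq+q^2}\in(0,1).
\end{equation}
In an end doublet, $\bm\sigma$ compresses to $-\bm\tau/3$, where $\bm\tau$ are the Pauli matrices of the doublet. In an intermediate star, $\langle\sigma^\alpha\rangle=0$ and $\langle\sigma^\alpha\sigma'^\beta\rangle=\delta_{\alpha\beta}/3$. Only two terms survive in the product, and
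\begin{equation}
\Gamma^\dagger\Gamma\propto1+\lambda\,\bm\tau\cdot\bm\tau',\qquad \lambda=(-t)^{n-1}3^{-n}.
\end{equation}
Its eigenvalues $g_+>g_->0$ are proportional to $1+\lambda$ and $1-3\lambda$, in some order. In particular $\Gamma$ is injective.

The other terms of $H_v$ act only on $A$ and the first spin $1$, and commute with the inner $P_e$. Hence $\ker H_v=\Gamma U$, where $U$ is defined by a condition on $A$ and the first $\mathbb C^2$ alone. Likewise $\ker H_w=\Gamma U'$, with a condition on the second $\mathbb C^2$ and $B$. The projectors onto $U$ and $U'$ commute.

Let $x=\Gamma\varphi\in\Gamma U$ and $y=\Gamma\varphi'\in\Gamma U'$ be unit vectors orthogonal to $\Gamma(U\cap U')$, with $\langle x|y\rangle\ge0$. The components $\varphi_\perp,\varphi'_\perp$ orthogonal to $U\cap U'$ are orthogonal to each other, and
\begin{equation}
\|x\pm y\|=\min_{\zeta\in U\cap U'}\|\Gamma(\varphi_\perp\pm\varphi'_\perp+\zeta)\| .
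\end{equation}
Both $\|x\pm y\|^2$ therefore lie between $g_-$ and $g_+$ times $\|\varphi_\perp\|^2+\|\varphi'_\perp\|^2$. Taking their ratio, as in Wielandt's inequality, gives
\begin{equation}
\langle x|y\rangle\le\frac{g_+-g_-}{g_++g_-}=\frac{2|\lambda|}{1-\lambda}\le\frac15 .
\end{equation}
Thus $\|\Pi_v\Pi_w-\Pi_v\wedge\Pi_w\|\le\frac15$, where $\wedge$ denotes the projector onto the intersection of the ranges.

Any two projectors obey $EF+FE\ge-\|EF-E\wedge F\|(E+F)$, and the norm is unchanged on replacing both by their complements \cite{FNW,ALLNY}. Each hub has three neighbors, so $\tilde H^2\ge\frac25\tilde H$. We conclude that the gap of $H$ satisfies
\begin{equation}
\Delta E\ge\gamma/5 .
\end{equation}

\section{Measurement-based quantum computation}
\label{MBQC}

We now show that $\ket\Psi$ is universal for
\begin{equation}
n=6,\qquad 1<p/q\le1.002 .
\label{window}
\end{equation}
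For use in Sec.~\ref{Half}, we allow each node to be lost at the start, independently and with a herald, with probability $\epsilon\le10^{-12}$. The reduction to a graph state follows Ref.~\cite{WAR}, and the use of percolation follows Refs.~\cite{Browne,WAR}. All probabilities are bounded analytically.

\subsection{Filtering}

Let $\ket{S;\nu}$ be the state of maximal spin along $\nu$. On each node we apply the measurement
\begin{equation}
F_a=c_S\sum_{\nu=\pm a}\ket{\nu}\bra{S;\nu},\qquad a\in\{\hat x,\hat y,\hat z\},
\label{POVM}
\end{equation}
with $c_1^2=\frac12$ and $c_{3/2}^2=\frac23$, so that $\sum_aF_a^\dagger F_a=1$. It selects an \emph{axis} $a_v$ and leaves a qubit whose two basis states carry the \emph{labels} $\nu_v=\pm a_v$.

In a star singlet, the label $\nu_v$ forces every assigned spin into the state $\xi_v$ pointing along $-\nu_v$. Up to a constant independent of the axes, the state becomes
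\begin{equation}
\sum_{\{\nu_v\}}\bigotimes_ve^{i\theta_v(\nu_v)}\ket{\nu_v}\bigotimes_{e=\{v,w\}}\big(p\ket{\xi_v\xi_w}-q\ket{\xi_w\xi_v}\big),
\label{post}
\end{equation}
with known phases $\theta_v$.

For each link fix one endpoint $v$, and measure both dimer spins along $a_v$. Equal outcomes count as a failure of the link. Outcomes $(\mu,-\mu)$ have amplitude
\begin{equation}
p\langle\mu|\xi_v\rangle\langle-\mu|\xi_w\rangle-q\langle-\mu|\xi_v\rangle\langle\mu|\xi_w\rangle .
\end{equation}
Only the first term is present if $\nu_v=-\mu$, and only the second if $\nu_v=\mu$. We apply to $v$ the two-outcome diagonal filter whose successful outcome multiplies the first case by $q/p$ and the second by $1$. The link then \emph{succeeds}, with amplitude $q\det(\xi_v,\xi_w)$ up to a constant phase.

If $a_v=a_w$, this amplitude enforces $\nu_w=-\nu_v$. Otherwise it is a $2\times2$ unitary matrix with entries of equal modulus, times $q$. Such a matrix acts as a controlled-$Z$ gate up to known local phases.

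\subsection{Good chains}

A chain is \emph{good} if none of its eight nodes is lost, all seven links succeed, and the axis changes across at least two links. Otherwise it is \emph{bad}. We claim that any $k$ given chains are all bad with probability at most $40^{-k}$.

First suppose there are no losses. All operations after Eq.~(\ref{POVM}) are diagonal in the labels, so we may compute probabilities as if the labels had also been measured. The probability of a record then factorizes over links. A link with end labels $\nu,\nu'$ has total weight $p^2+q^2-pq(1+\nu\cdot\nu')$, of which $q^2(1-\nu\cdot\nu')$ corresponds to success. After a common normalization these weights are $T_t$ and $rT_1$, where
\begin{equation}
T_t(\nu,\nu')=\frac{1-t\,\nu\cdot\nu'}{6},\qquad r=\frac{q^2}{p^2-pq+q^2}.
\end{equation}
In particular, the chains are independent given the labels of the hubs.

As a matrix on the six directions,
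\begin{equation}
T_t^7(\nu,\nu')=\tfrac16\big(1-t^7\,\nu\cdot\nu'/729\big).
\end{equation}
The walk $T_1$ reverses its direction with probability $\frac13$ and moves to each perpendicular direction with probability $\frac16$. Seven-step walks with no axis change contribute $2/(6\cdot729)$ at $\nu'=-\nu$. Those with one change contribute $7/(6\cdot729)$ at each perpendicular $\nu'$. Subtract these from $T_1^7$, multiply by $r^7$ and divide by $T_t^7$. For all hub labels, the chain is good with probability at least $r^7(1-7/729)$. By Eq.~(\ref{window}), $1/r\le1.002004$, so it is bad with probability at most
\begin{equation}
7/729+7\times0.002004<0.024 .
\end{equation}

For the rest of the system, losing a node is the same as measuring it and forgetting the result. We may therefore regard the losses as independent marks on the record just analyzed. A node belongs to at most three chains, so $j$ given chains all contain a lost node with probability at most $(8\epsilon^{1/3})^j$. The claim follows from $0.024+8\epsilon^{1/3}<1/40$.

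\subsection{Percolation}

The faces of the honeycomb lattice are the points of a triangular lattice. A hub corresponds to a triangle, and the two end hubs of a chain to a rhombus. Fix a planar patch of $\ell\times\ell$ points, $\ell=\lfloor L/2\rfloor$. Let $G$ be the graph induced on those hubs in the patch whose three chains are good. We show that $G$ contains a square grid of side $\Omega(L)$ as a minor, except with probability $e^{-\Omega(L)}$.

Suppose $G$ has fewer than $m$ disjoint left-right crossings. By Menger's theorem, fewer than $m$ hubs meet all such crossings. Their triangles and the rhombi of bad chains then connect the top of the patch to the bottom. Take a shortest top-bottom sequence of points in which each step stays within one of these triangles or rhombi. It uses none of them twice, and has $j\ge(\ell-1)/2$ steps.

From each point there are 12 possible triangle steps and 36 rhombus steps. Give a triangle step the weight $1/240$, and compensate by an overall factor $240^m$. The union bound then gives a probability of at most
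\begin{equation}
\ell\,240^m\sum_{j\ge(\ell-1)/2}\Big(\frac{12}{240}+\frac{36}{40}\Big)^j ,
\end{equation}
which is $e^{-\Omega(\ell)}$ for $m=\lfloor\ell/300\rfloor$. The same holds for top-bottom crossings.

Given $m$ disjoint crossings in each direction, the unions of one horizontal and one vertical crossing intersect pairwise and cannot all be hit by fewer than $m$ vertices. They form a bramble of order at least $m$, so $G$ has treewidth at least $m-1$ \cite{ST}. A planar graph of treewidth at least $6g-4$ has a $g\times g$ grid minor \cite{RST}. A grid minor whose side is within a constant factor of the largest can be found in polynomial time \cite{GT}.

\subsection{Cluster state}

It remains to produce the graph state of any chosen minor of $G$. Measure the labels of all surviving nodes on bad chains, including their end hubs. Since Eq.~(\ref{post}) factorizes over links once the labels are fixed, the bad chains drop out. No other outcome obtained on them is needed.

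Write the remaining labels as bits, and absorb known phases into later measurement bases. On a good chain, each run of nodes with a common axis carries a single bit. Measuring surplus nodes in the $X$ basis reduces each end run to its hub and each interior run to one node. There is at least one interior run. A $Y$ measurement on an interior bit $b$ with neighbors $u,u'$ gives
\begin{equation}
\sum_b(\pm i)^b(-1)^{b(u+u')}\propto(\mp i)^{u+u'}(-1)^{uu'},
\end{equation}
so it removes $b$ and joins its neighbors by a controlled-$Z$ gate. We can thus leave exactly one bit $b$ between the hubs $v,w$, with amplitude $(-1)^{b(b_v+b_w)}$.

Measuring this bit in the $Z$ basis deletes the edge. Measuring it in the $Y$ basis gives a controlled-$Z$ gate between the hubs. Measuring it in the $X$ basis fixes $b_v\oplus b_w$, which contracts the edge. We contract a spanning tree of each branch set of the grid minor, keep one edge for each grid edge, and delete all others. Finally we measure all but one hub of each branch set in the $X$ basis. The result is an exact cluster state of side $\Omega(L)$.

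\section{Extension to spin-$\frac12$ lattices}
\label{Half}

One cannot simply replace a node by $2S$ qubits in their symmetric subspace, because $F_a$ would then be a joint measurement. We use a larger cluster instead, and prove the following statement.

\emph{For $S\in\{1,\frac32\}$ and $0<\epsilon<1$ there is a finite spin-$\frac12$ Heisenberg antiferromagnet whose ground space is a single spin-$S$ multiplet, with the following property. Adaptive single-qubit measurements report failure with probability $\epsilon$, whatever the state of the multiplet. Otherwise they implement the measurement (\ref{POVM}) exactly, leaving its output on one physical qubit.}

We first choose an encoding of the spin. We then show that every nearby encoding permits the exact measurement, and that a nearby encoding occurs as a ground multiplet. Below, $d=2S+1$, $D(g)$ is the spin-$S$ representation of $g\in SU(2)$, and $U_g$ rotates every qubit by $g$. ``Real'' refers to the $S_z$ basis.

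\subsection{Encoding}

Introduce $d^2$ \emph{steering qubits}, indexed by pairs $\alpha\beta$. Let $\ket{\mathbf 0}$ be their all-zero state and $\ket{1_{\alpha\beta}}$ the state with one qubit flipped. For small $\delta>0$ define the isometry
\begin{equation}
W_0=\sqrt{1-d\delta^2}\;1\otimes\ket{\mathbf 0}+\delta\sum_{\alpha,\beta=1}^d\ket\alpha\bra\beta\otimes\ket{1_{\alpha\beta}} .
\end{equation}
Embed its $d$-dimensional output in three qubits. Attach these by controlled-$Z$ gates as the inputs of a finite cluster state, the \emph{register}, large enough to run any three-qubit unitary. In such a one-way computation every outcome string has the same probability and gives the chosen unitary up to a known Pauli operator \cite{OneWay}. Altogether we obtain a real isometry $W$ into a finite number of qubits. Adding an idle qubit if necessary, we make that number congruent to $2S$ modulo 2. Then $W_g=U_gWD(g)^\dagger$ satisfies $W_{-g}=W_g$.

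To make the encoding rotation covariant we use a quantum reference frame, a standard device \cite{BRS}. Let $\ket f=(\ket\uparrow\ket\downarrow\ket+\ket-)^{\otimes N}$, with $N$ a multiple of 3, and let
\begin{equation}
\tilde\cV=\int dg\ U_g\ket f\otimes W_g .
\end{equation}
Invariance of the Haar measure shows that $\tilde\cV$ is real and that $U_g\tilde\cV=\tilde\cV D(g)$. By Schur's lemma it is a multiple of an isometry $\cV_0$, provided it is nonzero.

Measure one third of the $N$ copies in the frame along each coordinate axis. From the outcome $y$, fit a rotation $\hat g(y)$ to the measured Bloch vectors. By Hoeffding's inequality, in the state $U_g\ket f$ the estimate is farther than $\rho$ from $\pm g$ with probability at most $Ce^{-c'N\rho^2}$. Here and below the constants are independent of $N$.

Put $\phi_y(g)=\bra yU_g\ket f$ and $c_y=\int dg\,\phi_y(g)$. Then
\begin{equation}
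Z_N:=\sum_y|c_y|^2=\int dg\,\bra fU_g\ket f\ge c''N^{-3/2}.
\end{equation}
Indeed, the integrand $|\bra\uparrow g\ket\uparrow\bra+g\ket+|^{2N}$ is nonnegative, and is bounded below by a constant within distance $N^{-1/2}$ of the identity.

Next, $\bra y\tilde\cV-c_yW_{\hat g}=\int dg\,\phi_y(g)(W_g-W_{\hat g})$. Split this integral at distance $\rho$ from $\pm\hat g$. The near part has volume $O(\rho^3)$, and on it $\|W_g-W_{\hat g}\|=O(\rho)$. The Cauchy-Schwarz inequality and $\sum_y|\phi_y(g)|^2=1$ give
\begin{equation}
\sum_y\big\|\bra y\tilde\cV-c_yW_{\hat g}\big\|^2=O\big(\rho^5+e^{-c'N\rho^2}\big).
\end{equation}
For $\rho=N^{-2/5}$ this is $O(N^{-2})=o(Z_N)$. Hence $\tilde\cV\ne0$ for large $N$, and $\|\cV_0-\cV_{\rm id}\|\to0$, where
\begin{equation}
\cV_{\rm id}=Z_N^{-1/2}\sum_yc_y\ket y\otimes W_{\hat g(y)}
\end{equation}
is an isometry.

\subsection{Exact measurement}

Let $\cV$ be any isometry with $\sqrt d\,\|\cV-\cV_{\rm id}\otimes\ket\chi\|\le\eta$, where $\ket\chi$ is a state of any number of extra qubits. We show that $\cV$ permits the required measurement if first $\delta$ and then $\eta$ are small enough.

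Measure the extra qubits in any fixed basis, and measure the frame. Rotate all later measurement bases by $\hat g$, which undoes $U_{\hat g}$, and measure the idle qubit if there is one. Use the register to run a unitary extension of $\sum_aF_a\hat D\otimes\ket a$, where $\hat D=D(\hat g)$, and read $a$ from two of its three outputs.

Let $x$ denote the whole record, which includes $a$. Let $B_x$ be the resulting map from $\mathbb C^d$ to the output qubit and the steering qubits, with known local unitaries removed. For the encoding $\cV_{\rm id}\otimes\ket\chi$ this map would be
\begin{equation}
B_x^0=\kappa_x(F_a\hat D\otimes1)W_0\hat D^\dagger,
\end{equation}
with $\sum|\kappa_x|^2=1$ when summed over the records with any given $a$. The records label an orthonormal basis of the measured qubits, so $\sum_x\|B_x-B_x^0\|^2\le\eta^2$. Call $x$ \emph{regular} if $\kappa_x\neq0$ and $\|B_x-B_x^0\|\le\sqrt\eta\,|\kappa_x|$. The irregular records have $\sum|\kappa_x|^2\le\eta$, and for them we report failure.

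For a regular record, choose a $d\times d$ matrix $\zeta$. Measure each steering qubit in a basis containing the normalization of $\bra0+\zeta_{\alpha\beta}\bra1$, and report failure unless this outcome always occurs. The Kraus operator for success is
\begin{equation}
\frac{\kappa_x\big[\sqrt{1-d\delta^2}\,F_a+\delta F_a\hat D\zeta\hat D^\dagger+R(\zeta)\big]}{\prod_{\alpha\beta}(1+|\zeta_{\alpha\beta}|^2)^{1/2}} .
\label{Kraus}
\end{equation}
The known polynomial $R$ comes from $B_x-B^0_x$. For $\|\zeta\|\le1$ it is $O(\sqrt\eta)$, with a constant depending only on $d$.

The operator $F_a$ has a right inverse $F_a^+$ of norm at most $\sqrt2$. For small $\eta$, the map
\begin{equation}
\zeta\mapsto-\delta^{-1}\hat D^\dagger F_a^+R(\zeta)\hat D
\end{equation}
sends a ball of radius $O(\sqrt\eta/\delta)$ into itself, so it has a fixed point by Brouwer's theorem. For this $\zeta$ the last two terms in Eq.~(\ref{Kraus}) cancel, and the Kraus operator is \emph{exactly} proportional to $F_a$.

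For each $a$, the squared moduli of the proportionality factors sum to at least
\begin{equation}
(1-\eta)(1-d\delta^2)\big(1-O(\eta/\delta^2)\big)\ge1-\epsilon .
\end{equation}
By discarding some successes at random, we make this sum equal to $1-\epsilon$ for every $a$. The POVM element for failure is then $\epsilon$ times the identity, as required.

\subsection{Heisenberg cluster}

We now show that for every real covariant isometry $\cV_0$ there is a spin-$\frac12$ Heisenberg antiferromagnet whose ground multiplet is arbitrarily close to $\cV_0\otimes\ket\chi$, for some singlet $\ket\chi$ of extra qubits. The method is that of perturbative gadgets \cite{Gadgets}. Unlike in Ref.~\cite{CMP}, the original qubits must stay unencoded, because the lattice couples to their total spin.

Write $H_k\rightsquigarrow A$ if $H_k$ acts on the qubits of $A$ and on extra qubits, and there are singlets $\ket{\chi_k}$ of the extra qubits such that $H_k+z>0$ for large $k$ and
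\begin{equation}
\big\|(H_k+z)^{-1}-(A+z)^{-1}\otimes\ket{\chi_k}\bra{\chi_k}\big\|\to0 .
\end{equation}
If this holds for one real $z$ with $A+z>0$, it holds for all such $z$ by functional calculus. Call $A$ \emph{realizable} if the $H_k$ can be chosen of the form (\ref{Heis}) plus constants. We need three facts.

(a) If $A_k\rightsquigarrow A$ and the $A_k$ are realizable, then so is $A$. This follows from a diagonal argument.

(b) Realizable operators are closed under positive multiples and sums. The resolvent identity at large $z$ shows that $H_k\rightsquigarrow A$ implies $H_k+B\rightsquigarrow A+B$. If $B$ is realizable, the same identity shows that each $H_k+B$ is realizable, and (a) applies.

(c) Let $H_0\ge0$ have kernel projector $1\otimes\ket\chi\bra\chi$ with $\ket\chi$ a singlet, and let $\bra\chi Y\ket\chi=0$. Then
\begin{equation}
k^2H_0+kY\rightsquigarrow-\bra\chi YH_0^{-1}Y\ket\chi .
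\label{second}
\end{equation}
Indeed, the Schur complement of $k^2H_0+kY+z$ on the kernel is $z-\bra\chi YH_0^{-1}Y\ket\chi+O(1/k)$, and the other blocks of the inverse are $O(1/k)$.

We apply these facts in four steps. The extra qubits are numbered $1,2,\dots$, and $\Pi^t_{12}=\frac34+\bs_1\cdot\bs_2$.

\emph{Either sign of exchange.} For $H_0=\Pi^t_{12}$ and $Y=(\bs_i+\bs_j)\cdot\bs_1$, Eq.~(\ref{second}) gives $-\frac14(\bs_i+\bs_j)^2$. So Heisenberg couplings of either sign are realizable. By Schur-Weyl duality, every real symmetric rotation-invariant operator is a real combination of operators $\pi+\pi^{-1}$, with $\pi$ a permutation of the qubits. On three qubits the two 3-cycles sum to $P_{ij}+P_{ik}+P_{jk}-1$, so all such operators on three qubits are realizable.

\emph{Two disjoint swaps.} Take
\begin{align}
H_0&=3\Pi^t_{12}+(\bs_1+\bs_2)\cdot(\bs_k+\bs_l),\nonumber\\
Y&=(\bs_i\pm\bs_j)\cdot(\bs_1-\bs_2).
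\end{align}
The operator $s_1^\alpha-s_2^\alpha$ maps the singlet to the Cartesian triplet state $\ket{t_\alpha}$. Let $R_{\alpha\beta}=\bra{t_\alpha}H_0^{-1}\ket{t_\beta}$, an operator on the pair $kl$. On the singlet of $kl$ it equals $\delta_{\alpha\beta}/3$. On the triplet of $kl$, the eigenvalues of $H_0$ are $1,2,4$ for total spin $0,1,2$, which gives
\begin{equation}
R_{\alpha\beta}=\tfrac38\delta_{\alpha\beta}-\tfrac18\ket{t_\beta}\bra{t_\alpha}+\tfrac14\ket{t_\alpha}\bra{t_\beta}.
\end{equation}
Combining the two sectors,
\begin{align}
R_{\alpha\beta}+R_{\beta\alpha}={}&\delta_{\alpha\beta}\big(\tfrac{19}{24}+\tfrac13\bs_k\cdot\bs_l\big)\nonumber\\
&-\tfrac14\big(s_k^\alpha s_l^\beta+s_k^\beta s_l^\alpha\big).
\end{align}
Write $(ij)=\bs_i\cdot\bs_j$. Up to terms on at most three qubits, which (b) lets us cancel, Eq.~(\ref{second}) yields
\begin{equation}
\mp\big[\tfrac13(ij)(kl)-\tfrac14(ik)(jl)-\tfrac14(il)(jk)\big].
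\end{equation}
Relabeling the qubits gives three such combinations. Their coefficient matrix has eigenvalues $-\frac16,\frac7{12},\frac7{12}$ and is invertible. Hence $\pm P_{ij}P_{kl}$ is realizable.

\emph{Any number of disjoint swaps.} Let $A,B$ be products of disjoint swaps, and let $C$ be a swap or the identity. Take
\begin{align}
H_0&=(\bs_1+\bs_2+\bs_3+\bs_4)^2+(2+C)\Pi^t_{12},\nonumber\\
Y&=(A\pm B)(P_{13}-P_{23}).
\end{align}
Here $\ket\chi$ is the product of singlets on $12$ and $34$. The operator $P_{13}-P_{23}$ maps it to $\sqrt3$ times the other four-qubit singlet, in which $12$ is a triplet. As $(2+C)^{-1}=(2-C)/3$, Eq.~(\ref{second}) gives
\begin{equation}
-(A\pm B)(2-C)(A\pm B).
\label{ABC}
\end{equation}
Suppose that products of at most $u\ge2$ disjoint swaps are realizable with both signs. Let $A$ contain $u-1$ swaps, and let $B,C$ be single swaps, all disjoint. Then $H_0$ and $Y$ are realizable, and Eq.~(\ref{ABC}) equals $\pm2ABC$ plus shorter products. By induction, all products of disjoint swaps are realizable with both signs.

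\emph{All permutations.} Every permutation is a product $\pi=AB$ of two involutions, and an involution is a product of disjoint swaps. With $C=1$, Eq.~(\ref{ABC}) equals $-2\mp(\pi+\pi^{-1})$. Thus every real symmetric rotation-invariant operator is realizable.

In particular, there are Heisenberg antiferromagnets $H_k\rightsquigarrow1-\cV_0\cV_0^\dagger$. The spectral projector of $H_k$ below energy $\frac12$ is rotation invariant and approaches $\cV_0\cV_0^\dagger\otimes\ket{\chi_k}\bra{\chi_k}$. For large $k$ its range is therefore a single spin-$S$ multiplet, which is exactly degenerate and is the ground space. Projecting $\cV_0\otimes\ket{\chi_k}$ onto it and normalizing gives a covariant isometry $\cV$ as close as we wish. Choosing $\delta$, $N$ and $k$ in this order proves the statement at the start of this section.

\subsection{The spin-$\frac12$ model}

Fix parameters as in Eq.~(\ref{window}) and $\epsilon=10^{-12}$. Replace each node by its cluster, with Hamiltonian $H_v^{\rm cl}$ shifted to have ground energy zero. Replace $\bS_v$ in Eq.~(\ref{diamond}) by the total spin of the cluster, leaving all numerical coefficients unchanged. The Hamiltonian
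\begin{equation}
H_{1/2}=\sum_eh_e+J\sum_vH_v^{\rm cl}
\end{equation}
is of the form (\ref{Heis}) up to a constant. It is periodic, has finite range, and contains only spins $\frac12$.

The projectors onto the ground multiplets of the clusters commute with every term. In the sector with no excited cluster, $H_{1/2}$ is unitarily equivalent to Eq.~(\ref{H2d}). In a sector with $j\ge1$ excited clusters, all but at most $3j$ of the $h_e$ are nonnegative. The energy there is at least $j(J\gamma_{\rm cl}-3\max_e\|h_e\|)$, where $\gamma_{\rm cl}$ is the smaller of the two cluster gaps. For a large enough $J$, independent of $L$, the ground state is thus the encoded state $\ket\Psi$. It is unique, and the gap is at least $\gamma/5$.

Single-qubit measurements on each cluster implement Eq.~(\ref{POVM}) exactly, apart from independent heralded losses of probability $\epsilon$. All remaining operations of Sec.~\ref{MBQC} act on dimer spins or on single output qubits. The ground state of $H_{1/2}$ is therefore universal.

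\section{Summary}

Bilinear isotropic antiferromagnetic exchange suffices for a unique gapped ground state that is an exact universal resource, even when every particle has spin $\frac12$. The construction rests on the identity (\ref{factor}), which lets a diamond of five exchange couplings play the role of an AKLT projector. Perturbation theory enters only inside finite clusters, where its errors are turned into heralded losses.

The constants are not optimized. We have not evaluated $\gamma$, and the window (\ref{window}) is narrow. The spin-$\frac12$ clusters are large, need not be planar, and contain widely different coupling strengths. It remains open whether a planar spin-$\frac12$ antiferromagnet with a small unit cell has the same properties.

\end{document}
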